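\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Periodic surface maps that extend over the 3-sphere]
{A short proof of the classification of periodic surface maps that extend over the 3-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{57M60, 57S17, 57S25}
\keywords{Extendable map, periodic surface map, Heegaard surface, lens space.}

\begin{abstract}
C.~Wang and W.~Wang determined which periodic automorphisms of closed orientable surfaces extend over $S^3$, when orientations may be reversed, and showed that the surface can always be taken to be a Heegaard surface. We give a shorter proof. The obstructions come from lifting the monodromy to winding numbers about the axes of the action, which also puts the invariants in normal form. The extensions come from a few explicit Heegaard surfaces and one move.
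\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_g$ be the closed connected orientable surface of genus $g$. All maps are smooth, and automorphisms may reverse orientation. A periodic automorphism $f$ of $\Sigma_g$ is \emph{extendable} over $S^3$ if $\Sigma_g$ can be embedded in $S^3$ so that $f$ is the restriction of a periodic automorphism $\phi$ of $S^3$. Every smooth finite group action on $S^3$ is smoothly conjugate to an orthogonal one \cite{DL}, so we take $\phi\in O(4)$.

The corresponding problem for $\R^3$ was studied by R\"uedy \cite{R} and Costa \cite{C2,C3}. For $S^3$, genus two was settled in \cite{GWWZ}, and the case where $f$ and $\phi$ both preserve orientation by Ni, Wang and Wang \cite{NWW}. C.~Wang and W.~Wang \cite{WW} completed the classification. We reprove it for all four combinations of orientations (Theorems \ref{thm:++}--\ref{thm:-+}), together with its main consequence.

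\begin{thm}[\cite{WW}]\label{thm:H}
Every extendable periodic automorphism of $\Sigma_g$ is induced on a Heegaard surface by a periodic automorphism of $S^3$.
\end{thm}

A periodic surface map induced by an arbitrary automorphism of $S^3$ is also induced by a periodic one; this is a result of \cite{NWW}, in the form quoted in \cite[Section 1]{WW}. So, just as in \cite{WW}, Theorem \ref{thm:H} applies to such maps too. We make no other use of that result.

We keep the plan of \cite{WW}: find necessary conditions, show that a few parameters then determine the group, and realize all parameters by modifying basic examples. Two things make the proof shorter.

First, we compute in a torsion-free group. Away from the axes of $\phi$, the $\Z_n$-valued monodromy of $f$ lifts to winding numbers. The defining relation of a non-orientable surface can then be divided by $2$. This gives the delicate invariant $h_1$ of \cite{WW} in one line, and expresses all invariants through one generator of $\Z_n$, so that uniqueness is immediate. It replaces the auxiliary branched covering and the congruence calculations of \cite{WW}, as well as the appeals there to Costa's embedding criterion and to the non-embedding theorems of Bredon and Wood.

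Second, when $f$ reverses orientation and $\phi$ does not, all basic examples come from one chain of at most three saddles in a lens space. The complement of this chain falls into balls and solid tori, so the Heegaard property is visible in all the branched coverings at once.

The saddle construction is due to Bredon and Wood \cite{BW}, and is closely related to Rubinstein's one-sided Heegaard splittings \cite{Ru1}. The move in Lemma \ref{lem:star} is a common form of three surgeries in \cite{WW}. The argument of Section \ref{sec:klein} is taken from \cite{Ru2,GT}. Besides linearization and standard 3-manifold topology, we quote three results: the conjugacy classification of periodic surface maps, the Milnor fibration of a torus link, and the uniqueness of the Heegaard torus of a lens space.

Section \ref{sec:main} contains the statements. Sections \ref{sec:examples} and \ref{sec:real} construct the extensions, and Section \ref{sec:nec} proves necessity, using a lemma on Klein bottles from Section \ref{sec:klein}.

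\section{Invariants of periodic maps and main theorems}\label{sec:main}

Let $f$ have order $n$, and identify $\langle f\rangle$ with $\Z_n$ by $f\mapsto1$. The quotient $F=\Sigma_g/\langle f\rangle$ is a compact surface, with genus $h$ (the number of crosscaps if $F$ is non-orientable), $b$ boundary circles and $s$ cone points. Let $F^\circ$ be its interior without the cone points. The \emph{monodromy} $\psi\colon H_1(F^\circ)\to\Z_n$ is defined by lifting a loop $c$ to a path from a point $x$ to $f^{\psi(c)}(x)$.

Present $F^\circ$ as an oriented planar surface in which $h$ holes have been filled with one-holed tori or with M\"obius bands. Let $\epsilon_1,\dots,\epsilon_b$ and $\xi_1,\dots,\xi_s$ be the oriented curves around the remaining holes, which correspond to the boundary circles and the cone points. Let $\delta_1,\dots,\delta_h$ be the cores of the M\"obius bands, oriented compatibly with their holes. We call these curves a \emph{canonical system}. In $H_1(F^\circ)$ they satisfy
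\begin{equation}\label{eq:rel}
2\sum\delta_i+\sum\epsilon_j+\sum\xi_k=0,
\end{equation}
where the first sum is absent if $F$ is orientable. We call $\psi(\epsilon_j)$ the \emph{boundary values} and $\psi(\xi_k)$ the \emph{cone values}, and put $\Delta=\sum\psi(\delta_i)$. The following facts are standard.
\begin{itemize}
\item The order of $\psi(\xi_k)$ is that of the cone point; in particular $\psi(\xi_k)\ne0$.
\item The map $f$ preserves orientation if and only if $F$ is closed and orientable. Otherwise $n$ is even and $\psi$ is odd exactly on one-sided loops, so $\Delta\equiv h\pmod2$ for non-orientable $F$.
\item If $b=0$, then $\psi$ is onto. If $b>0$, then $n/2$ is odd, $\partial F$ is the image of the fixed set of $f^{n/2}$, and $\Z_n$ is generated by $n/2$ and the image of $\psi$.
\item \emph{Sliding} a hole through the $i$th M\"obius band replaces its class $\xi$ by $-\xi$ and $\delta_i$ by $\delta_i+\xi$. So on a non-orientable $F$ the sign of each value can be chosen freely.
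\end{itemize}

We use the classification of periodic maps, due to Nielsen \cite{N} in the orientation-preserving case and to Yokoyama \cite{Y} and Costa \cite{C1,C3} in general, in the following form.

\begin{thm}\label{thm:class}
Two periodic maps of closed orientable surfaces, with the same order and homeomorphic quotients $F$, are conjugate if they have canonical systems for which the following data agree:
\begin{enumerate}
\item the boundary values and the cone values;
\item $\Delta$, if $F$ is non-orientable;
\item $\pm\psi(\delta_1)$ modulo the subgroup generated by the data in (1) and (2), if $F$ is a non-orientable surface of genus $2$.
\end{enumerate}
\end{thm}

The \emph{type} of an extension is the pair of signs recording whether $f$ and $\phi$, in this order, preserve orientation. Thus $\phi$ preserves the two sides of the surface in types $(+,+)$ and $(-,-)$, and exchanges them in the other two types.

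We require $\phi$ to have the same order $n$ as $f$. If $\phi^n\neq\mathrm{id}$, then $\phi^n$ is a reflection whose mirror is the surface. So the only maps lost are the rotations of $S^2$ of odd order, in type $(+,-)$. These plainly extend, and they are tacitly omitted from the statement in \cite{WW} as well.

In Theorems \ref{thm:++} and \ref{thm:-+}(3), $\beta$ and $\gamma$ denote elements of $\Z_n$ of coprime orders $p$ and $q$, and $l=n/(pq)$. We agree that $\beta=0$ exactly when $t=0$, and $\gamma=0$ exactly when $u=0$.

\begin{thm}\label{thm:++}
An orientation-preserving $f$ is extendable in type $(+,+)$ if and only if its cone values consist of $t$ pairs $\beta,-\beta$ and $u$ pairs $\gamma,-\gamma$. In this case $n,h,t,u,p,q$ determine $\langle f\rangle$ up to conjugacy.
\end{thm}

In the next three theorems, each condition is to hold for some canonical system and some generator $\alpha$ of $\Z_n$.

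\begin{thm}\label{thm:--}
An orientation-reversing $f$ is extendable in type $(-,-)$ if and only if one of the following holds.
\begin{enumerate}
\item $F$ is orientable. If $n>2$, the cone values are $2\alpha,-2\alpha,2\alpha,\dots$, and the nonzero boundary values are $-2\alpha,2\alpha,-2\alpha,\dots$, their number $e$ having the parity of $s$.
\item $F$ is closed and non-orientable. If $n>2$, all cone values are $2\alpha$ and $\Delta=-s\alpha$.
\end{enumerate}
Up to conjugacy, $\langle f\rangle$ is determined by $n,h,b,s,e$ in (1), where $e=0$ if $n=2$, and by $n,h,s$ in (2).
\end{thm}

\begin{thm}\label{thm:+-}
An orientation-preserving $f$ is extendable in type $(+,-)$ if and only if $n$ is even, $s\ge2$, and the cone values are
\[
\alpha,\ \underbrace{-2\alpha,\ 2\alpha,\ \dots,\ (-1)^s2\alpha}_{s-2},\ (-1)^{s-1}\alpha
\]
(so $s=2$ if $n=2$). In this case $n,h,s$ determine $\langle f\rangle$ up to conjugacy.
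\end{thm}

\begin{thm}\label{thm:-+}
An orientation-reversing $f$ is extendable in type $(-,+)$ if and only if one of the following holds.
\begin{enumerate}
\item $F$ is orientable and $b=1$. If $n>2$, then $s$ is odd, the boundary value is $2\alpha$, and the cone values are $-2\alpha,2\alpha,\dots,-2\alpha$.
\item $F$ is non-orientable and $b=1$. The boundary value is $2\alpha$, and all cone values are $2l\alpha$ for a divisor $l$ of $n/2$. Either $s$ is odd, or $s=0$ and $l=n/2$.
\item $F$ is closed and non-orientable. The cone values are $t$ terms $\beta,-\beta,\dots,\beta$ and $u$ terms $\gamma,-\gamma,\dots,\gamma$, where each of $t,u$ is odd or zero. Moreover $l$ is even,
\[
\Delta=-\tfrac l2\alpha,\qquad\text{and}\qquad \psi(\delta_1)\equiv\alpha\pmod{l/2}\ \text{ if }h=2.
\]
\end{enumerate}
Up to conjugacy, $\langle f\rangle$ is determined by $n,h,s$ in (1), by $n,h,s,l$ in (2), and by $n,h,t,u,p,q$ in (3).
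\end{thm}

In case (3), the relation \eqref{eq:rel}, the parity of $\Delta$ and the surjectivity of $\psi$ give, respectively,
\begin{equation}\label{eq:cons}
\beta+\gamma=l\alpha,\qquad h\equiv l/2\pmod 2,\qquad l=2\ \text{ if }h=1.
\end{equation}

\begin{rem}
We check that these are the theorems of \cite[Section 2]{WW}; the proofs below do not depend on this remark. There the boundary and cone values form the \emph{isotropy invariant}. If $4\mid n$ and no cone value is $n/2$, the invariant $h_1$ is $\Delta$ for a system whose cone values lie between $0$ and $n/2$. The invariant $h_2$ records the residue in Theorem \ref{thm:class}(3). Apart from notation (the parameter used there in type $(-,-)$ is $(s+e)/2$), only two conditions look different.

\emph{Theorem \ref{thm:--}(2).} Let $n>2$ and let all cone values be $2\alpha$. By \eqref{eq:rel}, $\Delta$ is $-s\alpha$ or $-s\alpha+n/2$. If $n/2$ is odd, the first alternative means $h\equiv s\pmod2$. If $n=4$ and $s>0$, a slide interchanges the alternatives. Otherwise $h_1$ is defined, and the first alternative means that $h_1=-s\alpha$ if $2\alpha$ lies between $0$ and $n/2$, and $h_1=s\alpha$ if not. These are the conditions of \cite{WW}.

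\emph{Theorem \ref{thm:-+}(3).} With the stated cone values, $2\Delta=-\beta-\gamma$ has order $pq$. So our condition on $\Delta$ says that $\Delta$ has order $2pq$ rather than $pq$, or equivalently that $l$ is even and $\Delta\equiv l/2\pmod l$. This is automatic if $pq$ is even. If $n/2$ is odd, it means that $h$ is odd. Whenever $h_1$ is defined, in particular in all remaining cases, it means $h_1\equiv l/2\pmod l$. In view of \eqref{eq:cons}, these are the conditions of \cite{WW} for $h\neq2$.

For $h=2$, with $p$ taken odd, \cite{WW} also requires $f$ to be conjugate to a power of a map $f_0$ with cone values $\pm ql$ and $\pm pl$, with $\psi(\delta_1)\equiv\pm k\pmod{l/2}$, and, when $h_1$ is defined, with
\[
h_1=\tfrac n2-\max(t,1)\tfrac{ql}2-\max(u,1)\tfrac{pl}2.
\]
Here $k$ is prime to $n$, $k\equiv p\pmod{2q}$, and $k\equiv qm_0\pmod p$ for a certain $m_0\equiv1\pmod{l/2}$. Hence $k\equiv pq+p+q$ modulo $\gcd(2pq,l/2)$, and there is a generator $\alpha$ with $\alpha\equiv k\pmod{l/2}$ and $\alpha\equiv pq+p+q\pmod{2pq}$. For this $\alpha$ our conditions give $\beta=ql$, $\gamma=pl$, $\psi(\delta_1)\equiv k$ and $\Delta=n/2-(p+q)l/2$. Sliding the holes with values $-\beta$ and $-\gamma$ turns $\Delta$ into the displayed $h_1$. So $f_0$ satisfies our conditions, and by the uniqueness statement both conditions describe the same conjugacy class of groups.
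\end{rem}

\section{Basic examples}\label{sec:examples}

Let $S^3$ be the unit sphere in $\C^2$, with coordinates $(z,w)$ and \emph{axes} $A_1=\{z=0\}$ and $A_2=\{w=0\}$. We first describe the cyclic subgroups $G\subset O(4)$ of order $n$, up to conjugacy.

\subsection{The groups}\label{sub:groups}
An orientation-reversing element of $O(4)$ is conjugate to a map $(z,w)\mapsto(\zeta z,\bar w)$. So if $G\not\subset SO(4)$, we may assume that $G$ is generated by one of
\begin{align*}
\phi_1(z,w)&=(e^{2\pi i/n}z,\bar w)&&(n\text{ even}),\\
\phi_2(z,w)&=(-e^{2\pi i/n}z,\bar w)&&(n/2\text{ odd}).
\end{align*}
Both maps fix the \emph{poles} $(0,\pm1)$ and exchange the two halves of $A_1$ between them. Their square is the rotation through $4\pi/n$ about $A_1$. The map $\phi_2^{n/2}$ is the reflection in the \emph{mirror} $\{\operatorname{Im}w=0\}$. Off $A_1$ and, for $\phi_2$, off the mirror, the action is free.

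If $G\subset SO(4)$, we may assume that $G=\Lambda/\Z^2$ for a lattice $\Lambda\subset\R^2$, where $(x,y)$ acts by $(z,w)\mapsto(e^{2\pi ix}z,e^{2\pi iy}w)$. Let $p$ and $q$ be the orders of the subgroups fixing $A_1$ and $A_2$ pointwise. These subgroups of a cyclic group meet trivially, so $\gcd(p,q)=1$. They are generated by the primitive vectors
\[
\mu_1=(1/p,0),\qquad \mu_2=(0,1/q)
\]
of $\Lambda$. The quotient is a lens space (possibly $S^3$)
\[
L=S^3/G=V_1\cup(T\times[0,1])\cup V_2,\qquad T=\R^2/\Lambda,
\]
where $V_i$ is a solid torus with meridian $\mu_i$ and core $C_i=A_i/G$. The group $H_1(L)=\Lambda/\langle\mu_1,\mu_2\rangle$ is cyclic of order $l=n/(pq)$.

Conversely, take independent primitive vectors $\mu_1,\mu_2$ in a lattice $\Lambda\cong\Z^2$, and coprime $p,q$. Embed $\Lambda$ in $\R^2$ by sending $p\mu_1,q\mu_2$ to the standard basis. The resulting group $G$ is cyclic, since no prime divides both $p\mu_1$ and $q\mu_2$ in $\Lambda$, and $l=|\det(\mu_1,\mu_2)|$. In particular every triple $(p,q,l)$ with $\gcd(p,q)=1$ occurs.

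\subsection{Types $(+,+)$ and $(+,-)$}
For $a,k\ge1$ let
\[
M_{a,k}=\{(z,w)\in S^3:\operatorname{Re}z^a=\operatorname{Im}w^k\},
\]
a model of Lawson's surface \cite{L}. By \cite[Theorems 4.8 and 9.1]{M}, the argument of $z^a+iw^k$ defines an open book on $S^3$ whose pages have first Betti number $(a-1)(k-1)$. The surface $M_{a,k}$ is the union of two opposite pages, so each side is a thickened page. Hence it is a Heegaard surface of genus $(a-1)(k-1)$.

\begin{example}\label{ex:++}
If $G\subset SO(4)$ has $l=1$, then it preserves $M_{p,q}$ and its sides. This surface meets each axis in two orbits, and the Riemann--Hurwitz formula gives $h=0$. For any $l$, the group $G$ preserves the torus $\{|z|=|w|\}$ and its sides, and here $h=1$ and $s=0$.
\end{example}

\begin{example}\label{ex:+-}
The map $\phi_1$ preserves $M_{n/2,k}$ and exchanges its sides. This surface meets $A_1$ in $2k$ points, two of which are the poles. So $s=k+1$ if $n>2$, and $s=2$ if $n=2$. The Riemann--Hurwitz formula again gives $h=0$.
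\end{example}

\subsection{Type $(-,-)$}
Stereographic projection from a pole makes $\phi_1$ and $\phi_2$ orthogonal maps of $\R^3$. Take finitely many spheres centred at the origin. Join each consecutive pair by thin radial tubes, so that the set of all tubes is disjoint and invariant. A spherical shell with at least one radial hole is a handlebody. Each side of the resulting surface consists of such shells and balls joined by $1$-handles, so we get an invariant Heegaard surface whose sides are preserved.

Each sphere has as quotient a projective plane for $\phi_1$, and a disk for $\phi_2$. If $n>2$, this quotient has one cone point, and the boundary value of the disk is nonzero. There are three kinds of orbits of tubes. A \emph{free} orbit forms the connected sum of two quotients. An \emph{axial} orbit, along $A_1$, forms the connected sum at the cone points and deletes them. For $\phi_2$, a \emph{mirror} orbit, along rays in the mirror, joins the two boundary circles by a band.

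\begin{example}\label{ex:--}
Let $n>2$. For $\phi_1$, one sphere gives $(h,s)=(1,1)$. Two spheres give $(2,2)$ with a free orbit, and $(2,0)$ with an axial orbit.

For $\phi_2$, take $e\ge1$ spheres and one orbit in each shell, axial in $j$ pairwise non-adjacent shells and free in the others. Here $0\le2j\le e$ is arbitrary. This gives $h=0$, $s=e-2j$, and $e$ boundary circles, all with nonzero value. Two spheres with a mirror orbit give $(h,b,s)=(0,1,2)$, and adding an axial orbit gives $(1,1,0)$. In these last two cases the boundary value is zero by \eqref{eq:rel}, the two cone values in the first case being opposite.

For $n=2$ we use the same surfaces, which now have no cone points.
\end{example}

\subsection{Type $(-,+)$}
Let $v,v'\in\Lambda$ be primitive with $\det(v,v')=\pm2$. Then $v\equiv v'\pmod{2\Lambda}$, and $(v\pm v')/2$ form a basis of $\Lambda$. Straight circles in these two directions form a figure eight in $T$. Its complement is an open disk, and its two resolutions are circles of classes $v$ and $v'$. So $T\times[0,1]$ contains a surface with one saddle whose levels are first circles of class $v$, then the figure eight, then circles of class $v'$. This \emph{saddle from $v$ to $v'$} is a M\"obius band with one hole. Its complement consists of two copies of $(\text{annulus})\times(\text{interval})$, joined along the disk in the critical level.

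\begin{example}\label{ex:-+}
Let $\Lambda=\Z^2$, $r\in\{0,1,2\}$, and $\mu_1=(1,2r)$. Start with a meridian disk of $V_1$, and attach $r$ successive saddles, passing through the classes $(1,2r),(1,2r-2),\dots,(1,0)$. Complete this to a surface $F\subset L$ in one of two ways.
\begin{enumerate}
\item[(a)] Let $\mu_2=(x,1)$, $q=2$, and $p$ odd. Then $(1,0)$ is a longitude of $V_2$, and we join it to $C_2$ by a radial annulus. Here $b=1$, $h=r$, and $l=|2rx-1|$.
\item[(b)] Let $\mu_2=(x,2)$ with $x$ odd and $rx\ne1$, and let $p,q$ be coprime. Attach a saddle from $(1,0)$ to $\mu_2$, and then a meridian disk of $V_2$. Here $b=0$, $h=r+1$, and $l=2|rx-1|$.
\end{enumerate}
The surface $F$ crosses $C_1$ once, and in (b) it crosses $C_2$ once. It is a disk if $h=0$ and non-orientable otherwise. As $x$ varies we obtain the following values of $l$.
\[
\begin{array}{c|ccc}
 & r=0 & r=1 & r=2\\ \hline
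\text{(a)} & 1 & \text{all odd }l & \text{all odd }l\\
\text{(b)} & 2 & \text{all }l\equiv0\ (\mathrm{mod}\ 4) & \text{all }l\equiv2\ (\mathrm{mod}\ 4)
\end{array}
\]

The preimage $\Sigma\subset S^3$ of $F$ is a closed surface. In (a) this uses $q=2$: each radius of the annulus lifts to a diameter. Cut $L$ along $F$ and along the disks in the critical levels. Each piece is either a solid torus with no branching in its interior, or a cylinder $D^2\times I$ branched at most along $\{0\}\times I$. So the pieces lift to solid tori and balls, and the disks lift to disks. Hence every complementary region of $\Sigma$ is a handlebody. Since each region has connected boundary, $\Sigma$ is connected and is a Heegaard surface. Finally $L\setminus F$ is connected, so a generator of $G$ exchanges the sides, and the type is $(-,+)$.
\end{example}

\section{Realizing the extensions}\label{sec:real}

\begin{prop}\label{prop:unique}
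In each case of Theorems \ref{thm:++}--\ref{thm:-+}, the stated conditions and parameters determine $\langle f\rangle$ up to conjugacy.
\end{prop}

\begin{proof}
Two elements of $\Z_n$ of the same order differ by a unit factor. So in Theorem \ref{thm:++} we can choose a generator $\alpha$ with $\beta+\gamma=l\alpha$, as in \eqref{eq:cons}. Since $\gcd(p,q)=1$, this sum determines $\beta$ and $\gamma$.

In every case, replace $f$ by $f^\alpha$. This divides $\psi$ by $\alpha$, so we may assume $\alpha=1$. The boundary and cone values are now determined. For non-orientable $F$, either $\Delta$ is prescribed, or $n/2$ is odd and $\Delta$ is determined by \eqref{eq:rel} and its parity.

It remains to consider the residue of $\psi(\delta_1)$ when $h=2$. In Theorem \ref{thm:-+}(3) it is taken modulo $l/2$ and is prescribed. If $n=2$, or if $2$ is a boundary or cone value, it is just the parity of $\psi(\delta_1)$, which is odd. The only other case is Theorem \ref{thm:--}(2) with $s=0$. There $\Delta=0$, so $\psi(\delta_1)$ generates $\Z_n$, and we could have chosen it as $\alpha$. Now apply Theorem \ref{thm:class}.
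\end{proof}

\begin{lem}\label{lem:star}
Let $\Sigma$ be a $G$-invariant Heegaard surface. Let $D$ be a disk properly embedded in one side, whose translates are pairwise equal or disjoint. Let $Y\subset D$ be the cone from an interior point to a nonempty finite subset of $\partial D$, invariant under the stabilizer of $D$. Transfer a thin neighborhood of each translate of $Y$, equivariantly, to the other side of $\Sigma$. The result is an invariant Heegaard surface.
\end{lem}

\begin{proof}
Transfer one neighborhood $N\supset Y$ at a time. The receiving side gains a ball attached along disks, so it remains a handlebody. Let $H$ be the other side. The sectors of $D\setminus N$ are disks that cut $H\setminus N$ into a copy of $H$ cut along $D$, that is, into one or two handlebodies. So $H\setminus N$ is a handlebody.
\end{proof}

The move does not change the type. We use it in three ways.
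\begin{itemize}
\item \emph{Handle.} Take a small disk $D$ parallel to $\Sigma$ near a point with trivial stabilizer, and a diameter $Y$. This adds a handle to $F$, so $h$ grows by $1$ if $F$ is orientable and by $2$ if not.
\item \emph{Finger.} Take a disk $D$ crossing an axis once, whose stabilizer is the group of rotations about that axis, and let $Y$ be the orbit of a radius. This pushes a finger of $F$ across the image of the axis. It adds two cone points and leaves the surface $F$ unchanged. There is such a disk near each cone point whose stabilizer is a rotation group. For the torus in Example \ref{ex:++}, generic meridian disks serve for both axes.
\item \emph{Hole.} For $\phi_2$, take a small reflection-invariant disk $D$ parallel to $\Sigma$ near a generic point of $\Sigma$ on the mirror, and the diameter $Y$ perpendicular to the mirror. This adds to $F$ a boundary circle with value $0$.
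\end{itemize}

\begin{proof}[Proof of sufficiency and of Theorem \ref{thm:H}]
Let $f$ satisfy the conditions in one of the four theorems. It suffices to find an invariant Heegaard surface of the right type, in the same case and with the same parameters as $f$. Indeed, the map on that surface satisfies the conditions by Section \ref{sec:nec}, which uses only \S\ref{sub:groups} and Section \ref{sec:klein}. By Proposition \ref{prop:unique}, $f$ is then conjugate to the restriction of a generator of $G$.

\emph{Type $(+,+)$.} If $h=0$, then $\beta$ and $\gamma$ generate $\Z_n$, so $l=1$, and we start from $M_{p,q}$. If $h\ge1$, we start from the torus in Example \ref{ex:++}. Add fingers and handles.

\emph{Type $(+,-)$.} Add handles to $M_{n/2,s-1}$.

\emph{Type $(-,-)$.} Use Example \ref{ex:--}, and first let $n>2$. In case (2), the parity of $\Delta$ gives $h\equiv s\pmod2$. So $(h,s)$ is reached from $(1,1)$, $(2,2)$ or $(2,0)$ by fingers and handles. In case (1) with $e\ge1$, start from $e$ spheres with $e-2j=\min(s,e)$. If $e=0<s$, start from $(h,b,s)=(0,1,2)$. If $e=s=0$, then $h\ge1$ because $\psi\neq0$, and we start from $(1,1,0)$. Add fingers, holes and handles. If $n=2$, add handles to the surfaces with $h=1$ or $2$ in case (2), and add holes and handles to one sphere in case (1).

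\emph{Type $(-,+)$.} Use Example \ref{ex:-+}. In case (1) take (a) with $r=0$ and $p=n/2$. In case (2) take (a) with $p=n/(2l)$ and with $r\in\{1,2\}$ of the parity of $h$. In case (3) take (b), with $r=0$ if $h=1$, with $r=1$ if $h$ is even, and with $r=2$ otherwise. By \eqref{eq:cons}, the table contains the required $l$. Add fingers and handles.

All these surfaces are Heegaard surfaces. Together with Section \ref{sec:nec}, this also proves Theorem \ref{thm:H}.
\end{proof}

\section{Necessity of the conditions}\label{sec:nec}

Let $f$ be the restriction of $\phi\in O(4)$ to a surface $\Sigma\subset S^3$, and let $G=\langle\phi\rangle=\Z_n$. The conditions do not depend on the choice of generator, so we may assume that $G$ is as in \S\ref{sub:groups}. We use three observations.
\begin{itemize}
\item If an element of $G$ exchanges the sides of $\Sigma$, its fixed set lies in $\Sigma$.
\item If it preserves the sides and fixes a point of $\Sigma$, it fixes the normal direction there. So its fixed set has positive dimension and is transverse to $\Sigma$.
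\item Along an oriented arc transverse to $\Sigma$, the intersection signs alternate.
\end{itemize}

For $\phi_1$ and $\phi_2$ with $n>2$, the invariant form $d\arg z$ defines a homomorphism
\[
\theta\colon H_1(F^\circ)\to\R,\qquad \theta(c)=\frac n{2\pi}\int_c d\arg z .
\]
It is an integer congruent to $\psi(c)$ modulo $n$; for $\phi_2$ this holds provided $\psi(c)$ is even. Where $\Sigma$ crosses $A_1$ transversely, we have $\theta(\xi)=\pm1$ at a pole and $\theta(\xi)=\pm2$ elsewhere. If $F$ is oriented, the sign is the intersection sign.

\subsection{Type $(-,-)$}
For $\phi_1$, the only fixed points of the odd powers are the poles. They are isolated, so they miss $\Sigma$. Hence $F$ is closed and non-orientable. If $n>2$, we arrange by slides that all $\theta(\xi_k)=2$. Then \eqref{eq:rel} gives $\sum\theta(\delta_i)=-s$. This is case (2) of Theorem \ref{thm:--}, with $\alpha=1$.

For $\phi_2$, the mirror is transverse to $\Sigma$, and $F$ is the quotient of $\Sigma\cap\{\operatorname{Im}w\ge0\}$ by $\langle f^2\rangle$. So $F$ is orientable and $\psi$ is even. Let $n>2$. The poles again miss $\Sigma$. The cone points correspond to the points of $\Sigma$ on one half of $A_1$, so for a suitable orientation the $\theta(\xi_k)$ are $2,-2,2,\dots$. The boundary circles are simple closed curves in the open annulus obtained from the mirror by removing the poles and dividing by $G$. Hence $\theta(\epsilon_j)\in\{0,\pm2\}$. By \eqref{eq:rel} their sum is $0$ for even $s$ and $-2$ for odd $s$. This is case (1).

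\subsection{Type $(+,-)$}
Here $\phi\neq\phi_2$, for otherwise $\Sigma$ would be the mirror and $f^{n/2}$ the identity. So $\phi=\phi_1$, and both poles lie on $\Sigma$. If $n=2$, they give the only two cone points. If $n>2$, then $A_1$ is transverse to $\Sigma$, since $\phi^2$ preserves the sides. The cone points correspond to the points of $\Sigma$ on a closed half of $A_1$. In order along this arc, and up to a common sign, the $\theta(\xi_k)$ are $1,-2,2,\dots,(-1)^{s-1}$. This is the condition of Theorem \ref{thm:+-}.

\subsection{Type $(+,+)$}
From now on $G=\Lambda/\Z^2$, and $\beta,\gamma\in G$ are the images of $\mu_1,\mu_2$. If $p>1$, then $A_1$ is transverse to $\Sigma$. The intersection signs are $G$-invariant, so they alternate around the circle $C_1$. The corresponding cone values are therefore pairs $\beta,-\beta$. The same applies to $C_2$ and $\gamma$, which gives the condition of Theorem \ref{thm:++}. (If an axis misses $\Sigma$, its element is replaced by $0$ in the statement.)

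\subsection{Type $(-,+)$}
The elements exchanging the sides are the odd ones. If $p=1$ or $q=1$, perturb $F$ to be transverse to the corresponding core, and treat the intersection points as additional holes, with value $0$. A loop $c$ in $F\setminus(C_1\cup C_2)$ has a class
\[
[c]\in H_1(L\setminus(C_1\cup C_2))=\Lambda,
\]
whose image in $G$ is $\psi(c)$. The curve around a transverse intersection with $C_i$ has class $\pm\mu_i$. We use $\mu_1,\mu_2$ as a basis of $\R^2$. Since $G$ acts on $A_1$ by rotations through multiples of $2\pi/(ql)$, a curve parallel to $C_1$ has $\mu_2$-coordinate $\pm1/l$. Likewise a curve parallel to $C_2$ has $\mu_1$-coordinate $\pm1/l$.

If $\beta$ is even, then \emph{$F$ crosses $C_1$ an odd number of times}. Indeed, $C_1$ lifts to an arc whose endpoints differ by a generator of $G/\langle\beta\rangle$. Such an element is odd, so the endpoints lie on opposite sides of $\Sigma$. The same holds for $\gamma$ and $C_2$.

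\smallskip
\emph{Suppose that one of $\beta,\gamma$ is odd}, say $\gamma$. Then $A_2\subset\Sigma$. The rotation $\gamma$ preserves the tangent planes of $\Sigma$ along $A_2$, so $q=2$. Thus $\gamma=n/2=pl$ is odd, $\beta$ is even, and $\partial F=C_2$. So $b=1$, and $s$ is odd if $p>1$ and zero if $p=1$. The even subgroup of $G$ has order $pl$ and acts faithfully on $A_2$. Its elements $\psi(\epsilon_1)$ and $\beta$ rotate $A_2$ through $\pm2\pi/(pl)$ and $2\pi/p$. Hence $\psi(\epsilon_1)=2\alpha$ for a generator $\alpha$, and $\beta=\pm2l\alpha$ with the same sign. If $F$ is non-orientable, slides give case (2) of Theorem \ref{thm:-+}. If $F$ is orientable, the $\mu_1$-coordinate of \eqref{eq:rel} reads
\[
\pm\frac1l+\sum_k(\pm1)=0.
\]
So $l=1$, and among the cone values $-2\alpha$ occurs once more than $2\alpha$ if $n>2$. This is case (1).

\smallskip
\emph{Suppose that $\beta$ and $\gamma$ are even.} No odd element has a fixed point, so $F$ is closed and non-orientable. It crosses each core an odd number of times. By slides, we arrange that the holes have classes $\mu_1,-\mu_1,\dots,\mu_1$ and $\mu_2,-\mu_2,\dots,\mu_2$. As $\Lambda$ is torsion-free, \eqref{eq:rel} gives
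\begin{equation}\label{eq:half}
\sum_i[\delta_i]=-\tfrac12(\mu_1+\mu_2).
\end{equation}
This vector has order $2pq$ modulo $\Z^2=\langle p\mu_1,q\mu_2\rangle$. So $\Delta$ has order $2pq$, that is, $l$ is even and $\Delta=-\frac l2\alpha$ for a generator $\alpha$. This proves case (3) for $h\ne2$.

Let $h=2$. Then $\Delta$ is even, so $4\mid l$. By Lemma \ref{lem:klein} below, we may assume that $\delta_i$ is homologous to $\pm C_i$ in $L$. Modulo $1$, the $\mu_2$-coordinate of $[\delta_1]$ and the $\mu_1$-coordinate of $[\delta_2]$ are therefore $\pm1/l$. By \eqref{eq:half},
\[
[\delta_1]\equiv\Bigl(\frac12\pm\frac1l\Bigr)\mu_1\pm\frac1l\mu_2\pmod{\langle\mu_1,\mu_2\rangle}.
\]
Replace $\mu_1$ or $\mu_2$ by its negative, if necessary, to make both signs positive, and slide again to restore \eqref{eq:half}. Slides do not change $[\delta_1]$ modulo $\langle\mu_1,\mu_2\rangle$. Thus $\lambda=(\frac12+\frac1l)\mu_1+\frac1l\mu_2$ lies in $\Lambda$, and its image $a\in\Z_n$ is congruent to $\psi(\delta_1)$ modulo $l$. Since $\beta$ has order $p$, we can write $\beta=l\beta'$. The identity $\frac12(\mu_1+\mu_2)=\frac l2\lambda-\frac l4\mu_1$ now gives
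\[
\Delta=-\tfrac l2\alpha,\qquad\text{where}\quad \alpha=a-\tfrac l2\beta'\equiv\psi(\delta_1)\pmod{l/2}.
\]
This $\alpha$ is prime to $2pq$ because $\Delta$ has order $2pq$. It is prime to $l/2$ because $\delta_1$ generates $H_1(L)=\Z_l$. So it generates $\Z_n$, and case (3) holds. \qed

\section{Klein bottles in lens spaces}\label{sec:klein}

Bonahon \cite[Th\'eor\`eme 1]{Bo} proved that a lens space contains, up to isotopy, only one torus that separates it into two solid tori. We combine this with the description of Klein bottles in \cite{Ru2} and \cite{GT}, whose short proof we include.

\begin{lem}\label{lem:klein}
Let $K\subset L$ be a Klein bottle, written as the union of two M\"obius bands with cores $\delta_1,\delta_2$. After renumbering these if necessary, $\delta_i$ is homologous to $\pm C_i$ for $i=1,2$.
\end{lem}

\begin{proof}
A regular neighborhood $N$ of $K$ is a twisted $I$-bundle. It is the union of two solid tori $U_1,U_2$, lying over the M\"obius bands, with cores $\delta_1,\delta_2$. In $\pi_1(N)=\langle\delta_1,\delta_2\mid\delta_1^2\delta_2^2\rangle$, the group of the torus $\partial N$ is the rank two subgroup generated by $\delta_1\delta_2$ and $\delta_1^2$. Since $\pi_1(L)$ is finite, $\partial N$ is compressible, and it must compress in the closure $V$ of $L\setminus N$. The resulting sphere bounds a ball, because $L$ is irreducible. This ball cannot contain $K$, so $V$ is a solid torus.

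Let $(\delta_1\delta_2)^j\delta_1^{2k}$ be the meridian of $V$. Killing $\delta_1^2$ in the cyclic group $\pi_1(L)$ gives the dihedral group $\langle\delta_1,\delta_2\mid\delta_1^2,\delta_2^2,(\delta_1\delta_2)^j\rangle$, which is cyclic only for $j=\pm1$. So $\delta_1^2$ is a longitude of $V$. It is also the core of the annulus $U_2\cap V$. Hence $U_2\cup V$ is a solid torus with core $\delta_2$, and $L=U_1\cup(U_2\cup V)$ is a genus one Heegaard splitting with cores $\delta_1,\delta_2$. Bonahon's theorem finishes the proof.
\end{proof}

\end{document}
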